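# Terrain guarding with two guards at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbassioni, Matijević, Mestre and Ševerdija gave a 4-approximation for guarding a 1.5-dimensional terrain, with extensions to weights and partial coverage. Their proof rounds a linear program using totally balanced matrices. We show that one shortest-path computation already gives the factor 4. The reason is that any solution can be swept from left to right using only two guards at a time, with few changes of guard. The same observation gives a $(3+\varepsilon)$-approximation for the weighted and partial discrete problems, improving their factors. All proofs are self-contained.

## 1. Problems and results

A *terrain* $T$ is the graph of a continuous piecewise linear function on a closed interval. Its vertex set is $V$. For $p,q\in T$, we write $p<q$ if $p$ is strictly left of $q$. We say that $p$ *sees* $q$ if the segment $pq$ is nowhere strictly below $T$. Every point sees itself.

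* **Continuous problem.** Find the fewest points of $T$, called guards, that together see all of $T$. In the *partial* version, a given length $b$ may remain unseen.
* **Discrete problem.** Given finite sets $G,N\subset T$ and positive weights $w$ on $G$, find a minimum-weight subset of $G$ that sees $N$. In the *partial* version, the points of $N$ have positive profits, and points of total profit at most $b$ may remain unseen.

Full coverage is the case $b=0$. We assume that instances are feasible. For the continuous partial problem we use the usual real-RAM model, in which lengths can be added and compared.

### Previous work

Ben-Moshe, Katz and Mitchell [2] gave the first constant-factor approximation. Clarkson and Varadarajan [3] gave another, and King [7] obtained the factor 5.

Elbassioni et al. [4] obtained the factors in the table below, by the simplest proof I know of. They solve a linear program and use it to divide the points between a left-guarding and a right-guarding problem. They then invoke the integrality of totally balanced covering programs. The case $G\cap N\ne\emptyset$ needs a further rounding step. The partial versions rely on Mestre's theorem [9], which is proved by Lagrangian relaxation and a procedure for merging solutions.

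Terrain guarding is NP-hard [8]. For unit weights and full coverage, approximation schemes are known in both the discrete case [6] and the continuous case [5]. They use local search, a planar exchange graph and planar separators. For the weighted and partial problems, I know of no polynomial-time factors better than those of [4].

### What is new

**Theorem 1.** The continuous problem has a polynomial-time 4-approximation. The discrete problem with unit weights has a polynomial-time 3-approximation. The same factors hold for the partial versions.

**Theorem 2.** For every fixed $\varepsilon>0$, the weighted discrete problem and its partial version have a polynomial-time $(3+\varepsilon)$-approximation.

The sets $G$ and $N$ may intersect in both theorems. Together they imply the main result of [4] with all its variants (Theorems 3 and 4 of the arXiv version). The factors in parentheses apply when $G\cap N\neq\emptyset$.

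| Problem | Factor in [4] | Factor here |
|---|---|---|
| continuous | $4$ | $4$ |
| continuous, partial | $4+\varepsilon$ | $4$ |
| discrete | $4$ $(5)$ | $3+\varepsilon$; $3$ for unit weights |
| discrete, partial | $4+\varepsilon$ $(5+\varepsilon)$ | $3+\varepsilon$; $3$ for unit weights |

The main contribution is the proof, which counts three events per guard in a sweep. It uses no linear programming, integrality theorem or separator theorem, and no cited result is used as a black box. Sections 2 and 3 contain the whole proof of the 4-approximation. Section 4 adds weights.

**Borrowed ideas.** The order claim and the subdivision of $T$ come from [2]. Moving a guard to the ends of its edge is as in [4]. Assigning points to outermost visible guards to avoid crossings appears in [6]. Sweeps that keep two active objects have been used for covering points by unit disks [1]. The rounding of weights is the standard one for knapsack problems.

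## 2. The sweep

**Lemma 1 (order claim [2]).** Let $a<b<c<d$ be points of $T$. If $a$ sees $c$ and $b$ sees $d$, then $a$ sees $d$.

*Proof.* Let $f$ and $h$ be the affine functions whose graphs are the lines $ac$ and $bd$. We have $f\ge h$ at $b$ and $f\le h$ at $c$. Hence $f\ge h$ at $a$ and $f\le h$ at $d$. So the graph of the convex function $\max(f,h)$ passes through $a$ and $d$. Between these points it is nowhere below $T$. By convexity, neither is its chord $ad$. ∎

Let $A\subset T$ be a finite set of guards, and let $N=\{p_1<\dots<p_n\}\subset T$. If $A$ sees $p\in N$, the *owner* of $p$ is the horizontally farthest guard of $A$ that sees $p$. In a tie, take the left one. The *span* of a guard is the smallest subchain of $T$ that contains the guard and all points it owns.

Move a marker along $T$ from left to right. Maintain a list, sorted from left to right, consisting of the marker and the guards whose spans contain it. Each guard causes exactly three *events*:

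1. it is inserted, somewhere to the right of the marker;
2. it swaps places with the marker;
3. it is deleted.

Events at the same position are handled one at a time: first the insertions, then the swap if there is one, then the deletions. The at most two guards adjacent to the marker in the list are its *neighbours*.

**Lemma 2.** If $g$ owns $p$, then $g$ is a neighbour at some moment when the marker is at $p$.

*Proof.* If $g=p$, consider the moment of the swap.

Suppose $g<p$, and consider the moment just after the insertions at $p$. The guard $g$ is in the list. If it is not the left neighbour, the list contains a guard $h$ with $g<h<p$. The span of $h$ contains $p$, and $h$ does not own $p$, so $h$ owns a point $q>p$. Lemma 1 applied to $g<h<p<q$ shows that $g$ sees $q$. But $g$ is farther from $q$ than its owner $h$, a contradiction.

The case $g>p$ is symmetric, using the moment just before the deletions at $p$. ∎

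A *schedule* is a sequence $D_1,\dots,D_n$ of sets of at most two guards each. It *serves* $p_i$ if a guard in $D_i$ sees $p_i$. Its *cost* is
$$\sum_{i=1}^n |D_i\setminus D_{i-1}|,\qquad\text{where } D_0=\emptyset .$$
Thus a guard that is dropped and later taken up again is paid for again.

**Corollary 3.** There is a schedule of cost at most $3|A|$, using only guards of $A$, in which $D_i$ contains the owner of $p_i$ whenever $A$ sees $p_i$.

*Proof.* Let $D_i$ be the set of neighbours at the moment given by Lemma 2. If $p_i$ has no owner, use any moment when the marker is at $p_i$.

An insertion or deletion changes at most one neighbour. A swap turns the right neighbour into the left neighbour and exposes at most one new right neighbour. So each of the $3|A|$ events brings at most one guard into the set of neighbours. ∎

## 3. Proof of Theorem 1

### The algorithm

> Find a cheapest schedule, using guards of $G$, whose unserved points have total profit at most $b$. Output $D_1\cup\dots\cup D_n$.

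The output sees every served point, and its size is at most the cost of the schedule.

For full coverage this is a shortest-path problem in a layered graph. Layer $0$ contains only $\emptyset$. Layer $i$ consists of the sets $D\subseteq G$ with $|D|\le2$ that see $p_i$. The arc from $D$ to a set $D'$ in the next layer has length $|D'\setminus D|$.

For partial coverage, allow all sets of size at most two in layers $1,\dots,n$. For each node and each $c\in\{0,\dots,2n\}$, compute, layer by layer, the least unserved profit of a path of length $c$ to that node. Both computations take polynomial time.

### The discrete problem

Apply Corollary 3 to an optimal solution $A$. The resulting schedule serves every point that $A$ sees and costs at most $3|A|$. So the algorithm outputs at most $3|A|$ guards.

### The continuous problem

Cut $T$ at its vertices and wherever a line through two vertices crosses an edge. This leaves $O(|V|^3)$ open segments, called *pieces*.

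A vertex $v$ sees a point $p$ exactly when $p$ is on or above the line $vu$ for every vertex $u$ strictly between $v$ and $p$. Hence each vertex sees all of a piece or none of it. A vertex that sees a piece also sees its endpoints, since visibility is a closed condition.

Run the algorithm with $G=V$ and with one point $p_i$ from each piece, whose profit is the length of the piece. The output is feasible for the continuous problem.

Let $A\subset T$ be an optimal solution. The algorithm does not depend on which point represents a piece. For the analysis, choose $p_i$ to be seen by $A$ whenever its piece contains such a point. The points $p_i$ that $A$ does not see then have total profit at most $b$.

For $g\in T$, let $g^-$ be the last vertex with $g^-\le g$, and let $g^+$ be the first vertex with $g^+\ge g$. If $g$ sees a point $p\ge g$, then so does $g^-$. This is clear if $g$ is a vertex or $p\le g^+$, and otherwise it is Lemma 1 for $g^-<g<g^+<p$. Symmetrically, if $g$ sees $p\le g$, then so does $g^+$.

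Now form a schedule as in Corollary 3, but always record a left neighbour $g$ as $g^-$ and a right neighbour $g$ as $g^+$. This schedule uses only vertices and serves every $p_i$ that $A$ sees. An insertion or deletion changes at most one recorded vertex, and a swap changes at most two. The cost is therefore at most $(1+2+1)|A|=4|A|$. ∎

## 4. Proof of Theorem 2

A schedule may pay many times for one heavy guard. To avoid this, we hold a few more guards at a time and buy the heavy ones first.

Fix an integer $k\ge3$ and put $\rho=3k/(k-2)$. A *block* is a nonempty set of consecutive points of $N$. Each block carries a *bag* of at most $2k$ guards from $G$. A *plan* starts with the single block $N$ and an empty bag, and makes a sequence of moves of two kinds:

* **Buy.** Add a new guard $g$ to one bag, at cost $w(g)$.
* **Split.** Cut a block into two blocks and give each a subset of the old bag, at no cost. The two subsets may overlap.

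The plan *serves* a point if a guard in the bag of its final block sees it. The set of guards bought sees every served point, and its weight is at most the cost of the plan.

**Lemma 4.** For every $A\subseteq G$, some plan of cost at most $\rho\,w(A)$ serves every point that $A$ sees.

*Proof.* Define owners with respect to $A$. List $A$ as $a_1,\dots,a_r$ with weights $w_1\ge\dots\ge w_r$, and put $A_t=\{a_1,\dots,a_t\}$. In round $t=1,\dots,r$, do the following.

1. Buy $a_t$ for every block in which it owns a point.
2. While some bag has $2k$ guards, choose for each of them a point that it owns in the block. Split the block with $k$ chosen points on each side. Give each side those guards of the bag that own a point there.

Step 2 terminates because blocks shrink. After round $t$, every bag has fewer than $2k$ guards and consists exactly of the guards of $A_t$ that own a point in its block. So the plan is legal and serves every point that $A$ sees.

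Let $P_t$ be the number of purchases in the first $t$ rounds. We claim that $P_t\le\rho t$.

After round $t$, let $s$ be the number of blocks and $X$ the sum of the bag sizes. A purchase raises this sum by one and our splits never lower it, so $P_t\le X$. If $s=1$, then $X\le t$ and the claim holds. Otherwise every block was created by a split, so every bag has at least $k$ guards and $s\le X/k$.

Apply Corollary 3 to $A_t$ to get a schedule $D_1,\dots,D_n$ of cost at most $3t$. If the owner of a point lies in $A_t$, it remains the owner when $A$ is replaced by $A_t$. So the bag of a block $\{p_i,\dots,p_j\}$ is contained in $D_i\cup\dots\cup D_j$, which has size at most $2+\sum_{\ell=i+1}^{j}|D_\ell\setminus D_{\ell-1}|$. Summing over the blocks gives
$$X\le 2s+3t\le 2X/k+3t .$$
Hence $X\le\rho t$, which proves the claim.

Put $w_{r+1}=0$. By summation by parts, the cost of the plan is
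$$\sum_{t=1}^r P_t\,(w_t-w_{t+1})\;\le\;\rho\sum_{t=1}^r t\,(w_t-w_{t+1})\;=\;\rho\,w(A).\qquad ∎$$

### Finding a cheapest plan

Suppose first that the weights are polynomially bounded positive integers. Let $F(I,S,c)$ be the largest profit that can be served at cost at most $c$, starting from block $I$ with bag $S$. The first action is to stop, buy or split. So $F(I,S,c)$ is the maximum of the following values:

* the total profit of the points of $I$ that $S$ sees;
* $F(I,S\cup\{g\},c-w(g))$, for $g\in G\setminus S$ with $w(g)\le c$, provided $|S|<2k$;
* $F(I_1,S_1,c_1)+F(I_2,S_2,c-c_1)$, for a split of $I$ into blocks $I_1,I_2$, subsets $S_1,S_2\subseteq S$, and an integer $0\le c_1\le c$.

Each recursive call shrinks the block, or keeps the block and enlarges the bag. The recursion is therefore acyclic. By Lemma 4, only integers $c\le\rho\,w(G)$ are needed, so for fixed $k$ the table can be filled in polynomial time.

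Take the least $c$ for which $F(N,\emptyset,c)$ is at least the total profit minus $b$. Output the guards bought by a corresponding plan. By Lemma 4, this is a $\rho$-approximation.

### Arbitrary weights

If the empty set is feasible, return it. Otherwise let $A$ be an optimal solution, and let $W$ be the largest weight in $A$. We try all of the at most $|G|$ possible values of $W$ and keep the lightest feasible output.

Discard the guards heavier than $W$. Put $\delta=W/(k|G|)$ and run the algorithm above with the weights $w'(g)=\lceil w(g)/\delta\rceil\le k|G|$. For the correct $W$, its output $B$ satisfies
$$w(B)\le\delta\,w'(B)\le\rho\,\delta\,w'(A)\le\rho\,\bigl(w(A)+W/k\bigr)\le\frac{3(k+1)}{k-2}\,w(A).$$
This factor equals $4$ for $k=11$, and it is at most $3+\varepsilon$ for $k\ge 2+9/\varepsilon$. ∎

## 5. Scope

The algorithm of Theorem 2 runs in time $(|G|+|N|)^{O(1/\varepsilon)}$. It is more elementary than that of [4] and has a better factor, but it is much slower.

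Our argument compares directly with an optimal guard set. It therefore neither needs nor reproves the one-sided guarding results that [4] uses as intermediate steps. It also gives no bound on the integrality gap of their linear program.
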